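\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bis}{\mathrm{Bis}}
\newcommand{\Ric}{\mathrm{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Negative curvature does not exclude analytic discs in the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q05; Secondary 32F45, 32T27, 53C55}

\begin{document}

\maketitle

\begin{abstract}
We show that a smoothly bounded convex domain with an open Levi-flat piece in its boundary can carry a complete K\"ahler metric of sectional curvature at most $-1$, and we find the exact rate at which the curvature must then blow up. The same rate governs Mok's problem on the polydisc.
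\end{abstract}

\tableofcontents

\section{Introduction}

It is a classical problem to understand which domains $\Omega\subset\subset\C^n$ carry a complete K\"ahler metric of negative curvature. Throughout the paper $K$, $\Bis$ and $\Ric$ denote the sectional, holomorphic bisectional and Ricci curvatures, and $r$ denotes the distance from a base point.

When the curvature is also bounded below, product structures are an obstruction. Yang \cite{Yang} proved that the polydisc has no complete K\"ahler metric with negatively pinched bisectional curvature, and Seshadri \cite{Ses} and Seshadri--Zheng \cite{SZ} obtained analogous results for arbitrary products. Bracci--Gaussier--Zimmer \cite{BGZ} showed that a bounded convex domain with such a metric has no analytic disc in its boundary.

Seshadri--Zheng \cite[Section 3]{SZ} asked how far the curvature assumptions can be relaxed. Tam--Yu \cite{TY} showed that on the polydisc $\Bis\leq -1$ is still incompatible with $\Ric\geq -C(1+r)^2$. On the other hand, Broder--Gaussier \cite{BG} recently solved a problem of Mok by constructing complete K\"ahler metrics with $\Bis\leq -1$ on polydiscs and on analytic polyhedra. Their construction gives neither a bound on the growth of the curvature nor a sign for the sectional curvature. These results leave the following question open.

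\begin{question}
Can a smoothly bounded convex domain with an analytic disc in its boundary carry a complete K\"ahler metric with $K\leq -1$? Exactly which lower bounds on the curvature rule out the polydisc, or a Levi-flat piece in the boundary?
\end{question}

We answer both parts. Call $p\in\partial\Omega$ a {\sl flat point} if there are holomorphic coordinates centered at $p$ in which $\Omega=\{\Re z_1>0\}$ near $p$.

\begin{thm}\label{main}
Let $n\geq 2$ and let $\kappa:[0,+\infty)\to[1,+\infty)$ be nondecreasing. The following are equivalent, where $a$ and $C$ stand for some positive constants.
\begin{enumerate}
\item $\displaystyle\int_0^{+\infty}\frac{dr}{\sqrt{\kappa(r)}}<+\infty$.
\item Some bounded convex domain in $\C^n$ with $C^\infty$ boundary and with a flat point carries a complete K\"ahler metric with
$$-C\kappa(r)\leq K\leq -1.$$
\item The polydisc $\D^n$ carries a complete K\"ahler metric with $\Bis\leq -1$ and $\Ric\geq -C\kappa(r)$.
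\item Some bounded domain in $\C^n$ with a flat point carries a complete K\"ahler metric with $\Bis\leq -a$ and $\Ric\geq -C\kappa(r)$.
\end{enumerate}
\end{thm}

For instance, a growth rate $r^2(\log r)^\beta$ is possible if and only if $\beta>2$. Thus the lower bound cannot be removed from the theorem of \cite{BGZ}, even if the upper bound is imposed on all sectional curvatures. On the polydisc, Theorem \ref{main} sharpens both \cite{TY} and \cite{BG} and closes the gap between them.

The domains in (2) can be taken arbitrarily close to $\D\times\B^{n-1}$. With the metric of (2) they are $\mathrm{CAT}(-1)$ spaces, although their Kobayashi distance is not Gromov hyperbolic, by Gaussier--Seshadri \cite{GS}.

Our argument also gives a growth estimate when the boundary contains just one disc.

\begin{thm}\label{disc}
Let $\Omega\subset\subset\C^n$, $n\geq2$, be a domain satisfying one of the following conditions:
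\begin{itemize}
\item[(a)] $\Omega$ is convex, and $\partial\Omega$ is of class $C^2$ and contains a nonconstant analytic disc;
\item[(b)] near one of its points, $\partial\Omega$ is smooth and pseudoconvex and contains a complex submanifold of dimension $n-1$.
\end{itemize}
If $\Omega$ carries a complete K\"ahler metric with $\Bis\leq -a<0$ and $\Ric\geq-\kappa(r)$, where $\kappa\geq1$ is nondecreasing, then there is $c>0$ such that $\kappa(r)\geq c\,r/\log r$ for all large $r$.
\end{thm}

Case (b) includes the worm domains of Diederich--Forn\ae ss \cite{DF}. We do not know whether the rate in Theorem \ref{disc} is optimal. Nor do we decide whether the bidisc itself has a complete K\"ahler metric with $K\leq-1$.

The proofs rest on the following observation. Next to a boundary disc the domain contains a product, and an inequality going back to Yang \cite{Yang} forces the metric to have a bounded-above potential in the normal direction. A complete metric can afford this only if its curvature blows up. Conversely, we build a complete metric on $\D$ with bounded potential and with the slowest possible blow-up. We then transfer it to a Hartogs domain and to the polydisc.

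Bounded potentials are also behind the complete bounded immersions used in \cite{BG}. The metric on the Hartogs domain is an instance of Calabi's ansatz \cite{Cal}, and its Riemannian geometry was studied in \cite{DLZ}. The integral in (1) is familiar from the theory of stochastic completeness \cite{Gri}. For a different failure of rigidity under the one-sided bound $K\leq -1$, see the recent preprint \cite{OAI}.

\section{Curvature -- Basic definitions}

In this section we fix our normalizations and state the classical estimates that we use. The letters $c,C$ denote positive constants which may change from line to line.

A K\"ahler metric $g$ has {\sl potential} $P$ if $|X|_g^2=\sum P_{j\bar k}X_j\overline{X}_k$, where real tangent vectors are identified with vectors $X\in\C^n$. The Euclidean norm is denoted by $\|X\|$. We set
$$R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}\,g_{i\bar j}+\sum g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j},\qquad \Bis(X,Y)=\frac{R(X,\overline X,Y,\overline Y)}{|X|_g^2|Y|_g^2}.$$
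With these conventions the metric with potential $-\log(1-\|z\|^2)$ on the unit ball $\B^n$ satisfies $-4\leq K\leq-1$. On a Riemann surface the Gauss curvature is $2\,\Bis$.

The first Bianchi identity gives
$$2R(X,\overline X,Y,\overline Y)=K(X,Y)|X\wedge Y|_g^2+K(X,iY)|X\wedge iY|_g^2.$$
Since $|X\wedge Y|_g^2+|X\wedge iY|_g^2\geq|X|_g^2|Y|_g^2$, the bound $K\leq-1$ implies $\Bis\leq-1/2$.

Assume that $\Bis\leq-a<0$. Let $\gamma$ be a holomorphic map from a planar domain, and let $\sigma$ be a nonvanishing holomorphic vector field along $\gamma$. Then
\begin{equation}\label{griffiths}
\partial_\zeta\partial_{\bar\zeta}\log|\sigma|_g^2\geq-\frac{R(\gamma',\overline{\gamma'},\sigma,\overline\sigma)}{|\sigma|_g^2}\geq a|\gamma'|_g^2.
\end{equation}
If $\gamma$ is defined on the unit disc $\D$, then \eqref{griffiths} with $\sigma=\gamma'$ and Ahlfors' lemma yield
\begin{equation}\label{ahlfors}
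|\gamma'(\zeta)|^2_g\leq\frac{2}{a(1-|\zeta|^2)^2}.
\end{equation}

Lower curvature bounds enter only through the following gradient estimate. Recall that pluriharmonic functions are harmonic for every K\"ahler metric.

\begin{prop}[\cite{CY}]\label{chengyau}
Let $\psi$ be a positive harmonic function on a ball $B(x,s)$ of a complete Riemannian manifold, and assume that $\Ric\geq-k^2$ on this ball, with $k\geq 0$. Then $|\nabla\log\psi|(x)\leq C(k+1/s)$, where $C$ depends only on the dimension.
\end{prop}

Finally, let $\varphi$ be a smooth strictly subharmonic function, and let $h$ be the metric with potential $\varphi$. Around any point there are a holomorphic coordinate $\xi$, centered at that point, and a holomorphic function $q$ such that
\begin{equation}\label{normal}
\varphi=2\Re q+|\xi|^2+b|\xi|^4+O(|\xi|^5).
\end{equation}
Indeed, the pure terms of the Taylor expansion go into $2\Re q$, and the terms $z^2\bar z$, $z^3\bar z$ and their conjugates are absorbed in $|\xi|^2$. The Gauss curvature of $h$ at the point is $K_h=-8b$.

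\section{Collars}

The following definition isolates the product structure that we need near the boundary.

\begin{dfn}
Let $\Omega\subset\subset\C^n$ be a domain and let $U\subset\{\Re\zeta>0\}$ be a bounded planar domain. A {\sl collar of $\Omega$ over $U$} consists of an open set $V\subset\C^n$, a holomorphic function $f$ on $V$, and a holomorphic map $\Phi$ from a neighborhood of $\overline U\times\overline\D$ to $V$, such that
\begin{itemize}
\item $\Re f>0$ on $\Omega\cap V$;
\item $\Phi(U\times\D)\subset\Omega$;
\item $f(\Phi(\zeta,w))=\zeta$ and $\partial_w\Phi\neq0$.
\end{itemize}
\end{dfn}

We use two models for $U$, the half-disc and the tangent disc:
$$U_{\mathrm{flat}}:=\{|\zeta|<1,\ \Re\zeta>0\},\qquad U_{\mathrm{tan}}:=\{|\zeta-1|<1\}=\{2\Re\zeta>|\zeta|^2\}.$$
A domain with a flat point has a collar over $U_{\mathrm{flat}}$. To see this, rescale the coordinates in the definition of a flat point and take $f=z_1$ and $\Phi(\zeta,w)=(\zeta,w,0,\dots,0)$.

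\begin{prop}\label{collar}
In both cases of Theorem \ref{disc}, the domain $\Omega$ has a collar over $U_{\mathrm{tan}}$.
\end{prop}

\begin{proof}
It is enough to find $f$ and $\Phi$ near $(\zeta,w)=(0,0)$ with all the required properties, except that $\Phi(\zeta,w)\in\Omega$ is known when $\Re\zeta>C|\zeta|^2$. We may then increase $C$ and rescale $\zeta$, $w$ and $f$.

(a) The boundary contains an affine disc $w\mapsto p+we$, $e\neq 0$, by \cite[Section 2]{FS}. Let $\nu$ be the inner unit normal at $p$ and set $f(z):=\langle z-p,\nu\rangle$, so that $\Re f>0$ on $\Omega$. On the disc, $\Re f$ is harmonic, nonnegative and zero at the center. Hence $f$ vanishes on the disc, and $\nu$ is the inner normal at each of its points. A $C^2$ boundary has interior tangent balls of uniform radius, so $\Phi(\zeta,w):=p+we+\zeta\nu$ works.

(b) Choose local coordinates $(\zeta,w')\in\C\times\C^{n-1}$ in which the complex hypersurface is $\{\zeta=0\}$. After multiplication by a positive function of $w'$, a local defining function has the form
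$$\rho(\zeta,w')=-\Re\big(\zeta e^{-i\theta(w')}\big)+O(|\zeta|^2),$$
with $\theta$ smooth and real.

It is known that $\theta$ is pluriharmonic (cf.\ \cite{BF}). Here is a short proof by Barrett's scaling \cite{Barrett}. As $\lambda\to+\infty$, the functions $\lambda\rho(\zeta/\lambda,w')$ converge to $-\Re(\zeta e^{-i\theta})$ in $C^2$ on compact sets. Therefore the half-plane bundle $\{|\arg\zeta-\theta(w')|<\pi/2\}$ is Levi-pseudoconvex. Its two sides have Levi forms $-\partial\bar\partial\theta$ and $\partial\bar\partial\theta$, and both must be nonnegative. Thus $\partial\bar\partial\theta=0$.

We now trivialize this bundle as in \cite[Section 3]{ADF}: take $F$ holomorphic with $\Im F=\theta$, and replace $\zeta$ by $\zeta e^{-F(w')}$. The domain then has a defining function of the form $-\Re\zeta+O(|\zeta|^2)$. So, near the origin,
$$\{\Re\zeta>C|\zeta|^2\}\subset\Omega\subset\{\Re\zeta>-C|\zeta|^2\}.$$
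In the coordinate $\tilde\zeta:=\zeta/(1+C\zeta)$ this reads
$$\{\Re\tilde\zeta>2C|\tilde\zeta|^2\}\subset\Omega\subset\{\Re\tilde\zeta>0\}.$$
We take $f=\tilde\zeta$, and for $\Phi$ the inclusion of the plane of the first two coordinates.
\end{proof}

\section{Collars force the curvature to blow up}

In this section $\Omega\subset\subset\C^n$ is a domain with a collar $(V,f,\Phi)$ over $U$. We assume that $g$ is a complete K\"ahler metric on $\Omega$ such that
$$\Bis\leq-a<0,\qquad\Ric\geq-\kappa(r),$$
where $\kappa\geq1$ is nondecreasing. For $\zeta\in U$ we write
$$\beta(\zeta):=|\partial_\zeta\Phi(\zeta,0)|_g^2,\qquad r(\zeta):=r(\Phi(\zeta,0)).$$
We denote by $G_U$ the positive Green function of $U$, with singularity $-\log|\zeta-\zeta_0|$.

\begin{lem}\label{estimates}
There are constants $c,C>0$ such that, for all $\zeta,\zeta_0\in U$,
\begin{equation}\label{lower}
(\Re\zeta)^2\beta(\zeta)\geq\frac{c}{\kappa(r(\zeta)+2)}
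\end{equation}
and
\begin{equation}\label{upper}
\int_UG_U(\zeta_0,\cdot)\,\beta\,dA\leq C\big(1+\log\kappa(r(\zeta_0)+2)\big).
\end{equation}
\end{lem}

\begin{proof}
Since $\Omega$ is bounded, the real and imaginary parts of the coordinates of $\C^n$ become positive bounded harmonic functions after adding a constant. Proposition \ref{chengyau} with $s=1$ gives
\begin{equation}\label{euclid}
\|X\|\leq C\sqrt{\kappa(r(x)+1)}\,|X|_g,\qquad x\in\Omega,\ X\in T_x\Omega.
\end{equation}

Let $x=\Phi(\zeta,0)$ and $k:=\sqrt{\kappa(r(x)+2)}\geq 1$. By \eqref{euclid}, $\|X\|\leq Ck|X|_g$ on the whole $g$-ball $B(x,1)$. The point $x$ lies in the fixed compact subset $\Phi(\overline U\times\{0\})$ of $V$. Hence $B(x,c/k)\subset V$ for a constant $c\leq1$ independent of $\zeta$.

On this ball $\Re f$ is positive and harmonic, so Proposition \ref{chengyau} gives $|\nabla\log\Re f|(x)\leq Ck$. The derivative of $\log\Re f$ along the real tangent vector $\partial_\zeta\Phi(\zeta,0)$ equals $1/\Re\zeta$. This proves \eqref{lower}.

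Next, set $u(\zeta):=\log|\partial_w\Phi(\zeta,0)|_g^2$. By \eqref{ahlfors} applied to the discs $\Phi(\zeta,\cdot)$, we have $u\leq M:=\log(2/a)$. By \eqref{griffiths} we have $\Delta u\geq4a\beta$. The Riesz decomposition therefore gives
$$\frac{2a}{\pi}\int_UG_U(\zeta_0,\cdot)\,\beta\,dA\leq M-u(\zeta_0).$$
Finally, $\|\partial_w\Phi\|$ is bounded below on $\overline U\times\{0\}$. So \eqref{euclid} yields $-u(\zeta_0)\leq C+\log\kappa(r(\zeta_0)+2)$, and \eqref{upper} follows.
\end{proof}

Over the half-disc, these two estimates give the integral condition of Theorem \ref{main}.

\begin{prop}\label{necessary}
If $U=U_{\mathrm{flat}}$, then $\int_0^{+\infty}\kappa(r)^{-1/2}dr<+\infty$.
\end{prop}

\begin{proof}
Write $\zeta=x+iy$. By Hopf's lemma, $G_U(1/2,\zeta)\geq cx$ for $0<x\leq1/4$ and $|y|\leq1/4$. So \eqref{upper} and Fubini's theorem provide $y\in[-1/4,1/4]$ such that
$$\int_0^{1/4}x\,\beta(x+iy)\,dx<+\infty.$$
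Let $\ell(x):=\int_x^{1/4}\sqrt{\beta(t+iy)}\,dt$ be the length of the curve $t\mapsto\Phi(t+iy,0)$ between $x$ and $1/4$. As $x\to0$ this curve tends to a point of $V$ where $\Re f=0$, which is not in $\Omega$. Since $g$ is complete, $\ell(x)\to+\infty$.

Moreover $r(x+iy)\leq r_1+\ell(x)$, where $r_1:=r(1/4+iy)$. Hence, by \eqref{lower},
$$\int_0^{1/4}x\beta\,dx\geq c\int_0^{1/4}\frac{\sqrt{\beta}\,dx}{\sqrt{\kappa(r_1+2+\ell(x))}}=c\int_0^{+\infty}\frac{d\ell}{\sqrt{\kappa(r_1+2+\ell)}}.\qedhere$$
\end{proof}

Over the tangent disc only a neighborhood of one boundary point is available, so we let the pole of the Green function approach it.

\begin{proof}[Proof of Theorem \ref{disc}]
By Proposition \ref{collar} there is a collar over $U=U_{\mathrm{tan}}$. For $0<T\leq1/25$ set $k:=\log(1/T)$ and
$$Q_T:=\{x+iy\colon T^{3/2}\leq x\leq T,\ T\leq y\leq2T\}.$$
For $\zeta\in Q_T$ we have $|\zeta|^2\leq5T^2\leq x$, and so
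$$1-|\zeta-1|^2=2x-|\zeta|^2\geq x\geq T^{3/2}.$$
In particular $Q_T\subset U$. Also $1-|T-1|^2\geq T$. Applying \eqref{ahlfors} to $\Phi(\cdot,0)$ on the disc $U$, we get a constant $C_1$, independent of $T$, such that
$$r(\zeta)+2\leq C_1k,\qquad\zeta\in Q_T\cup\{T\}.$$
Since $|\zeta-T|^2\leq5T^2$ on $Q_T$, there we have
\begin{align*}
G_U(T,\zeta)&=\frac12\log\left(1+\frac{(1-|T-1|^2)(1-|\zeta-1|^2)}{|\zeta-T|^2}\right)\\
&\geq\frac12\log\left(1+\frac{x}{5T}\right)\geq\frac{x}{12T}.
\end{align*}
Now \eqref{upper} with $\zeta_0=T$ and \eqref{lower} give
$$C\big(1+\log\kappa(C_1k)\big)\geq\frac{c}{T\kappa(C_1k)}\int_{Q_T}\frac{dx\,dy}{x}=\frac{ck}{2\kappa(C_1k)}.$$
Thus $\kappa(r)(1+\log\kappa(r))\geq cr$ for all large $r$. If $\kappa(r)\leq r$ this implies $\kappa(r)\geq c\,r/\log r$, and otherwise there is nothing to prove.
\end{proof}

\section{A complete metric with bounded potential on the disc}

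From now on $\kappa\geq1$ is nondecreasing and $\kappa^{-1/2}$ is integrable. As $\kappa$ may be quite irregular, we first replace $\kappa^{-1/2}$ by
$$\mu(t):=\int_0^{+\infty}\frac{s\,\kappa(s)^{-1/2}}{(t+s)^2}\,ds,\qquad t>0.$$

\begin{lem}\label{mu}
The function $\mu$ is smooth, positive, decreasing and integrable on $(0,+\infty)$. Moreover:
\begin{enumerate}
\item $|\mu^{(j)}(t)|\leq(j+1)!\,t^{-j}\mu(t)$ for all $j\geq1$;
\item $\mu(At)\geq A^{-2}\mu(t)$ for all $A\geq1$;
\item for every $A\geq1$ there is $C>0$ such that $\mu(A(t+1))^{-2}\leq C\kappa(t)$ for all $t\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrability follows from $\int_0^{+\infty}s(t+s)^{-2}dt=1$. Differentiating under the integral sign gives (1), and $At+s\leq A(t+s)$ gives (2). Since $\kappa$ is nondecreasing,
$$\mu(t)\geq\kappa(t)^{-1/2}\int_0^t\frac{s\,ds}{4t^2}=\frac{\kappa(t)^{-1/2}}{8}.$$
Together with (2), this proves (3) for $t\geq1$. For $t\leq1$, it is enough to recall that $\kappa\geq1$.
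\end{proof}

Fix a large number $t_0\geq 1$, and let $\tau:[0,+\infty)\to[t_0,+\infty)$ be the increasing diffeomorphism solving
$$\frac{d\tau}{dL}=\mu(\tau),\qquad\tau(0)=t_0.$$
We regard $\tau$ as a function on $\D$ by setting $L:=-\log(1-|z|^2)$.

\begin{dfn}
Set
$$\varphi(z):=-\int_{\tau}^{+\infty}\mu(t)\,dt,\qquad z\in\D,$$
and let $h:=\varphi_{z\bar z}|dz|^2$.
\end{dfn}

The function $\varphi$ is smooth, radial and negative. It increases to $0$ as $|z|\to1$, and $\sup|\varphi|\to0$ as $t_0\to+\infty$.

\begin{prop}\label{base}
If $t_0$ is large enough, then the following hold.
\begin{enumerate}
\item The metric $h$ is positive definite and complete, and its distance $r_h$ from the origin satisfies $\tau\leq3r_h+t_0$.
\item $-10\,\mu(\tau)^{-2}\leq K_h\leq-4$.
\item The function $p:=|\varphi_z|^2/\varphi_{z\bar z}$ satisfies $p\leq2$ and $|p_{z\bar z}|\leq C\varphi_{z\bar z}$.
\item The function $e^{-\varphi/2}$ is concave on $\D$.
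\end{enumerate}
\end{prop}

\begin{proof}
We denote by a dot the derivative with respect to $L$. If $Q$ is a function of $L$, then
\begin{equation}\label{radial}
Q_{z\bar z}=\frac{\dot Q+|z|^2\ddot Q}{(1-|z|^2)^2}.
\end{equation}
Note that $|z|^2=1-e^{-L}$ has bounded derivatives with respect to $L$.

Set $m:=\dot\varphi=\mu(\tau)^2$ and $\eta:=\mu(t_0)/t_0$. Both $\eta$ and $\sup m$ tend to $0$ as $t_0\to+\infty$. We have $\dot m/m=2\mu'(\tau)<0$. By Lemma \ref{mu}(1), the first three derivatives of $\log m$ with respect to $L$ are $O(\eta)$, uniformly on $\D$.

By \eqref{radial},
$$h=e^{2v}\frac{|dz|^2}{(1-|z|^2)^2},\qquad e^{2v}:=m\left(1+|z|^2\frac{\dot m}{m}\right).$$
For $t_0$ large we thus have
\begin{equation}\label{conformal}
\frac m2\leq e^{2v}\leq m\leq\frac34,\qquad\dot v=O(\eta),\qquad\ddot v=O(\eta).
\end{equation}

(1) Along a radius, $d|z|/(1-|z|^2)\geq dL/2$. So the length element of $h$ is at least $\mu(\tau)\,dL/(2\sqrt2)\geq d\tau/3$. Since $h$ is radial, $r_h\geq(\tau-t_0)/3$. In particular $h$ is complete.

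(2) The metric $|dz|^2/(1-|z|^2)^2$ has curvature $-4$, so by \eqref{radial}
$$K_h=-4e^{-2v}\big(1+\dot v+|z|^2\ddot v\big).$$
For $t_0$ large, \eqref{conformal} gives $-10/m\leq K_h\leq-3/m\leq-4$.

(3) We have
$$p=m^2|z|^2e^{-2v}=\frac{m|z|^2}{1+|z|^2\dot m/m}.$$
Hence $p\leq2m\leq2$ and $|\dot p|+|\ddot p|\leq Cm$. We conclude by \eqref{radial} and \eqref{conformal}.

(4) Let $\varrho=|z|$. Then
$$L_\varrho^2=\frac{4\varrho^2}{(1-\varrho^2)^2}\leq\frac{2(1+\varrho^2)}{(1-\varrho^2)^2}=L_{\varrho\varrho}.$$
For $t_0$ large we have $|\dot m|\leq m/2$, and therefore
$$\varphi_{\varrho\varrho}=mL_{\varrho\varrho}+\dot mL_\varrho^2\geq\frac m2L_\varrho^2\geq\frac{m^2}2L_\varrho^2=\frac12\varphi_\varrho^2.$$
This says that $e^{-\varphi/2}$ is a concave function of $\varrho$. It is also nonincreasing in $\varrho$, hence concave on $\D$.
\end{proof}

In the rest of the paper $t_0$ is fixed so that Proposition \ref{base} holds.

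\section{Hartogs domains, polydiscs and proof of main theorem}

Consider the Hartogs domain
$$\Omega_\varphi:=\{(z,w)\in\D\times\C^{n-1}\colon\|w\|^2<e^{-\varphi(z)}\}.$$
It contains $\D\times\B^{n-1}$, and it converges to this product as $t_0\to+\infty$.

\begin{prop}\label{smooth}
The domain $\Omega_\varphi$ is bounded and convex, and has $C^\infty$ boundary. Every point of $\partial\D\times\B^{n-1}$ is a flat point.
\end{prop}

\begin{proof}
The domain is bounded because $\varphi$ is, and convex by Proposition \ref{base}(4). Over $\D$ the boundary is clearly smooth. The rest of the boundary is $\partial\D\times\overline{\B^{n-1}}$.

The function $\sigma:=-\varphi=\int_\tau^{+\infty}\mu$ decreases to $0$ as $L\to+\infty$. So we may view $L$ as a function of $\sigma$, for small $\sigma>0$. Set $\Theta(\sigma):=e^{-L}$ for such $\sigma$, and $\Theta(\sigma):=0$ for $-\infty\leq\sigma\leq0$. Near $\partial\D\times\overline{\B^{n-1}}$ the domain is defined by
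\begin{equation}\label{defining}
|z|^2-1+\Theta(\log\|w\|^2)<0.
\end{equation}
It remains to check that $\Theta$ is smooth at $0$. For $\sigma>0$ we have
$$\frac{d}{d\sigma}=-\frac1{\mu(\tau)}\frac{d}{d\tau},\qquad\frac{dL}{d\tau}=\frac1{\mu(\tau)}.$$
So every derivative of $\Theta$ is $e^{-L}$ times a polynomial in $1/\mu(\tau)$ and in the derivatives of $\mu$ at $\tau$. By Lemma \ref{mu}, these derivatives are bounded for $\tau\geq t_0$, and $1/\mu(\tau)\leq C\tau^2$. On the other hand $L\geq(\tau-t_0)/\mu(t_0)$. Hence all derivatives of $\Theta$ tend to $0$ as $\sigma\to0^+$, that is, as $\tau\to+\infty$.

Thus the left-hand side of \eqref{defining} is smooth, and its $z$-derivative does not vanish. Near a point of $\partial\D\times\B^{n-1}$ the domain is $\{|z|<1\}$, so such a point is flat.
\end{proof}

Let $g$ be the metric on $\Omega_\varphi$ with potential
$$-\log\big(e^{-\varphi(z)}-\|w\|^2\big)=\varphi(z)-\log(1-s),\qquad s:=\|w\|^2e^{\varphi(z)}.$$
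We compute its curvature by comparing it, point by point, with the metric of the ball.

\begin{prop}\label{hartogs}
The metric $g$ is a complete K\"ahler metric, and the projection $(\Omega_\varphi,g)\to(\D,h)$ does not increase distances. At every point $(z,w)$ the sectional curvatures of $g$ satisfy
$$K_h(z)\leq K\leq-1.$$
\end{prop}

\begin{proof}
Fix a point of $\Omega_\varphi$, and write $\varphi$ as in \eqref{normal} around its projection to $\D$. Replace $w$ by $e^qw$ and subtract the pluriharmonic function $2\Re q$ from the potential. This reduces us to the case $q=0$, in which
$$\varphi=\varphi_0+\big(b-\tfrac12\big)|\xi|^4+O(|\xi|^5),\qquad\varphi_0:=-\log(1-|\xi|^2).$$
Our point is now $(0,w_0)$, and there $s=\|w_0\|^2$.

Set $P(t,w):=t-\log(1-\|w\|^2e^t)$. The potential of $g$ is $P(\varphi,w)$, while
$$P(\varphi_0,w)=-\log(1-|\xi|^2-\|w\|^2)$$
is the potential of the metric $g_0$ of the ball. Since $\partial_tP=(1-\|w\|^2e^t)^{-1}$, we obtain
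\begin{equation}\label{compare}
P(\varphi,w)-P(\varphi_0,w)=\frac{b-\frac12}{1-\|w_0\|^2}\,|\xi|^4+O\big((|\xi|+\|w-w_0\|)^5\big).
\end{equation}
So $g$ and $g_0$ agree to first order at $(0,w_0)$. In particular $g$ is positive definite. Reading off $g_0$ at that point, we find
\begin{equation}\label{twobounds}
g\geq\frac{h}{1-s},\qquad|d\log(1-s)|_g\leq2,
\end{equation}
where $h$ is pulled back to $\Omega_\varphi$.

The first inequality shows that the projection does not increase distances. Along a curve of finite $g$-length, $z$ stays in a compact subset of $\D$ by completeness of $h$, and $s$ stays away from $1$ by the second inequality. Hence $g$ is complete.

By \eqref{compare}, the curvature tensors of $g$ and $g_0$ at $(0,w_0)$ differ only in the component $R_{\xi\bar\xi\xi\bar\xi}$. The difference is
$$-\frac{4(b-\frac12)}{1-s}=\frac{K_h+4}{1-s}\cdot\frac12.$$
A surface with metric $|d\xi|^2$ at the point and with Gauss curvature $1$ has $R_{\xi\bar\xi\xi\bar\xi}=1/2$. Therefore, for $g$-orthonormal real vectors $X,Y$,
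$$K(X,Y)=K_0(X,Y)+\frac{K_h+4}{1-s}\,\omega_h(X,Y)^2.$$
Here $K_0\in[-4,-1]$ is the sectional curvature of $g_0$, and $\omega_h$ is the pullback of the area form of $h$. By \eqref{twobounds}, $|\omega_h(X,Y)|\leq1-s$. Since $K_h+4\leq0$, the last term lies between $K_h+4$ and $0$, and the result follows.
\end{proof}

On the polydisc we exponentiate the product potential. Set $u:=\sum_{j=1}^n\varphi(z_j)$, and let $H$ be the product metric, which has potential $u$.

\begin{prop}\label{polydisc}
The metric $\tilde g$ on $\D^n$ with potential $e^u$ satisfies
$$C^{-1}H\leq\tilde g\leq CH,\qquad\Bis\leq-(1+2n)^{-2},\qquad\Ric\geq-C\max_j|K_h(z_j)|.$$
\end{prop}

\begin{proof}
We have $\tilde g_{j\bar k}=e^u(u_{j\bar k}+u_ju_{\bar k})$. Set $S:=\sum_jp(z_j)$, so that $0\leq S\leq2n$ by Proposition \ref{base}(3). Then
\begin{equation}\label{comparable}
e^uH\leq\tilde g\leq e^u(1+S)H,\qquad\det\tilde g=e^{nu}(1+S)\det H.
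\end{equation}
Since $u$ is bounded, the first claim follows.

The determinant formula gives the following relation between the Ricci forms:
\begin{align*}
-i\partial\bar\partial\log\det\tilde g&=-i\partial\bar\partial\log\det H-n\,i\partial\bar\partial u-i\partial\bar\partial\log(1+S)\\
&\geq-i\partial\bar\partial\log\det H-n\,i\partial\bar\partial u-\frac{i\partial\bar\partial S}{1+S}.
\end{align*}
By Proposition \ref{base}(3), $i\partial\bar\partial S\leq C\,i\partial\bar\partial u$. Since $|K_h|\geq4$, this proves the bound on $\Ric$.

To estimate the bisectional curvature at a point, we use \eqref{normal} in each factor:
$$u=u_0+2\Re q+\|\xi\|^2+\sum_jb_j|\xi_j|^4+O(\|\xi\|^5).$$
Here $u_0$ is the value of $u$ at the point, $q(0)=0$, and $b_j=-K_h(z_j)/8>0$. Therefore
$$e^{u-u_0}=|e^q|^2+\|e^q\xi\|^2+\frac12\|\xi\|^4+\sum_jb_j|\xi_j|^4+O(\|\xi\|^5).$$
The first two terms form a potential for the pullback of the Euclidean metric by the immersion $\xi\mapsto(e^q,e^q\xi)$. This metric has nonpositive bisectional curvature.

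The quartic terms do not change the metric to first order at $\xi=0$. They add to $R(X,\overline X,Y,\overline Y)$ the quantity
$$-\|X\|^2\|Y\|^2-|\langle X,Y\rangle|^2-4\sum_jb_j|X_j|^2|Y_j|^2,$$
computed in the coordinates $\xi$, in which $H$ is Euclidean at the point. Hence the curvature tensor of $\tilde g$ satisfies
$$R(X,\overline X,Y,\overline Y)\leq-e^{u}|X|_H^2|Y|_H^2.$$
By \eqref{comparable} and $u<0$, we get $\Bis\leq-e^{-u}(1+S)^{-2}\leq-(1+2n)^{-2}$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Take the domain $\Omega_\varphi$ of Proposition \ref{smooth} and the metric $g$ of Proposition \ref{hartogs}, with base point the origin. We have $r\geq r_h$, so $\tau\leq3r+t_0$ by Proposition \ref{base}(1). Proposition \ref{base}(2) and Lemma \ref{mu}(3) then give
$$-1\geq K\geq K_h\geq-10\,\mu(3r+t_0)^{-2}\geq-C\kappa(r).$$

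$(1)\Rightarrow(3)$. Take the metric $(1+2n)^{-2}\tilde g$, with base point the origin. By Proposition \ref{polydisc} it has $\Bis\leq-1$, and it is comparable to $H$, hence complete. Comparability also gives $r_h(z_j)\leq Cr$ for every $j$. So $\tau(z_j)\leq A(r+1)$ for some $A\geq1$. As above,
$$\Ric\geq-C\max_j|K_h(z_j)|\geq-C\mu(A(r+1))^{-2}\geq-C\kappa(r).$$

$(2)\Rightarrow(4)$ and $(3)\Rightarrow(4)$. The bounds in (2) imply $\Bis\leq-1/2$ and $\Ric\geq-(2n-1)C\kappa(r)$. As for the polydisc, every point of $\partial\D\times\D^{n-1}$ is flat.

$(4)\Rightarrow(1)$. A domain with a flat point has a collar over $U_{\mathrm{flat}}$. We apply Proposition \ref{necessary} with $\kappa$ replaced by $\max\{C,1\}\kappa$.
\end{proof}

\end{document}
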